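\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem,microtype}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Triangle-free graphs with maximum degree six have chromatic number at most $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that five colors suffice for every triangle-free graph with maximum
degree at most six. In particular, no triangle-free graph is both $6$-regular
and $6$-chromatic, which decides one of the two remaining degrees in a problem
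going back to Gr\"unbaum (1970). The result is the case $\Delta=6$, $\omega=2$
of Reed's conjecture [$\omega$, $\Delta$, and $\chi$. J. Graph Theory 27 (1998),
177--212] and the case $\Delta=6$ of a conjecture of Cranston and Rabern.
\end{abstract}

\section{Introduction}
The study of colorings of graphs with bounded degree starts with Brooks'
theorem~\cite{Bro41}: a connected graph with maximum degree $\Delta\ge3$ is
$\Delta$-colorable unless it is complete. In 1968, Vizing~\cite{Viz68} asked
how much this bound improves when smaller cliques, and in particular triangles,
are forbidden. Two years later, Gr\"unbaum~\cite{Gru70} conjectured that it does
not improve at all, that is, that $\Delta$-regular $\Delta$-chromatic graphs
exist for every $\Delta$ and with arbitrarily large girth. This turned out to be
far from the truth for large $\Delta$. Johansson~\cite{Joh96} showed that
triangle-free graphs can be colored with $O(\Delta/\ln\Delta)$ colors, and
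Molloy~\cite{Mol19} reduced the bound to $(1+o(1))\Delta/\ln\Delta$.

These estimates say nothing about small degrees, where progress has mostly been
made on relaxations of the problem. For instance, Dvo\v{r}\'ak, Sereni and
Volec~\cite{DSV14} determined that the largest fractional chromatic number of a
triangle-free graph with maximum degree three is $14/5$. For ordinary colorings,
even the most basic question has not been fully answered: for which $\Delta$
does the absence of triangles save \emph{one} color? It does not for
$\Delta\le4$, and it has been known since the 1970s that it does for
$\Delta\ge7$. The degrees $5$ and $6$ were left open. Two conjectures bear on
them (as usual, $\chi$, $\Delta$ and $\omega$ stand for the chromatic number, the
maximum degree and the clique number).

\begin{conjecture}[Reed~\cite{Ree98}]\label{conj-reed}
Every graph satisfies $\chi\le\lceil(\Delta+\omega+1)/2\rceil$.
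\end{conjecture}

\begin{conjecture}[Cranston and Rabern~\cite{CrRa15}]\label{conj-cr}
Every graph with $\chi\ge\Delta$ satisfies $\omega\ge\Delta-3$.
\end{conjecture}

For triangle-free graphs with $\Delta=6$, both conjectures predict that five
colors are enough. We confirm this prediction.

\begin{theorem}\label{thm-main}
Every triangle-free graph with maximum degree at most $6$ is $5$-colorable.
\end{theorem}

Deleting a maximal independent set lowers the degree of every remaining vertex.
Hence, induction on $\Delta$ gives the following strengthening of Brooks'
theorem.

\begin{corollary}\label{cor-brooks}
For every $\Delta\ge6$, every triangle-free graph with maximum degree at most
$\Delta$ is $(\Delta-1)$-colorable.
\end{corollary}

The degree $5$ is thus the only one for which the existence of a triangle-free
$\Delta$-regular $\Delta$-chromatic graph is undecided. We do not settle it here.

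\subsection{History of the problem and related results}
Brooks' bound is attained by triangle-free graphs for $\Delta=3$, since these may
contain odd cycles, and for $\Delta=4$, by an example of
Chv\'atal~\cite{Chv70}. The first general improvement was found independently by
Borodin and Kostochka~\cite{BoKo77}, Catlin~\cite{Cat78} and
Lawrence~\cite{Law78}. Using the decomposition theorem of
Lov\'asz~\cite{Lov66}, they showed that
$\chi\le\Delta+1-\lfloor(\Delta+1)/4\rfloor$, which is less than $\Delta$ exactly
when $\Delta\ge7$. In 1982, Kostochka~\cite{Kos82} proved that triangle-free
graphs satisfy $\chi\le2\lceil(\Delta+2)/3\rceil$; see Rabern~\cite{Rab13} for a
generalization. For $\Delta=6$, both bounds are equal to $6$, and to our knowledge
nothing better was known. The book of Jensen and Toft~\cite{JeTo95} discusses the
problem at length.

More can be said under additional assumptions. Kostochka~\cite{Kos78} showed that
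$\chi\le\Delta/2+2$ when the girth is large in terms of $\Delta$. Kang and
Rosenfeld~\cite{KaRo23} established Conjecture~\ref{conj-reed} for triangle-free
graphs with $\Delta\ge524$, and Goedgebeur~\cite{Goe20} verified it by computer
for triangle-free graphs with at most $24$ vertices. Cranston and
Rabern~\cite{CrRa15} proved Conjecture~\ref{conj-cr} for $\Delta\ge13$; its
smallest open case was $\Delta=6$, which is equivalent to
Theorem~\ref{thm-main}. In the other direction, Tashkinov~\cite{Tas04} showed
that there are graphs with maximum degree six and arbitrarily large girth that are
not $3$-colorable.

The fractional version of Conjecture~\ref{conj-reed} is a theorem of Molloy and
Reed~\cite{MoRe02}. For subcubic triangle-free graphs, the bound $14/5$
of~\cite{DSV14} was lowered to $11/4$, with two connected exceptions, by
Dvo\v{r}\'ak, Lidick\'y and Postle~\cite{DLP25}. Pirot and Sereni~\cite{PiSe21}
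obtained fractional bounds for other small degrees, and pointed to the lack of
methods that give comparable information on the chromatic number.

\section{Preliminaries}
All graphs are finite and simple. Let $G$ be a graph and $A\subseteq V(G)$. We
write $G[A]$ for the subgraph induced by $A$ and $e(A)$ for its number of edges.
For any vertex $v$ of $G$, whether in $A$ or not, $d_A(v)$ is the number of
neighbors of $v$ in $A$. A \emph{linear forest} is a graph whose components are
paths, and an \emph{inner} vertex of a path is one that is not an end. A graph is
\emph{$4$-critical} if it is not $3$-colorable while all its proper subgraphs are.
Such a graph has minimum degree at least three.

We use the following refinement of a bound of Kostochka and Yancey~\cite{KoYa14}.

\begin{theorem}[Moore and Smith-Roberge~\cite{MoSR23}]\label{thm-msr}
Every triangle-free $4$-critical graph $K$ satisfies
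$3\abs{E(K)}\ge5\abs{V(K)}+2$.
\end{theorem}

The aim of this section is Theorem~\ref{thm-ore} below, which extends Brooks'
theorem by allowing an independent set of vertices of degree four. It is not new:
it follows from Postle's description of the $4$-critical graphs with Ore-degree at
most seven~\cite{Pos18}. To make the argument easy to check, we derive it from
Theorem~\ref{thm-msr} by the kernel method, in the form used by Kostochka and
Yancey~\cite{KoYa14} and by Kierstead and Rabern~\cite{KiRa17}.

\begin{lemma}\label{lemma-kernel}
Let $X$ be an independent set in a graph $J$. Suppose that each edge with an end in
$X$ is \emph{charged} to one of its two ends, and that each other edge is charged
to both of its ends. If every vertex has a list containing more colors than the
number of edges charged to it, then $J$ can be properly colored from these lists.
\end{lemma}
\begin{proof}
We first show that every set $W\subseteq V(J)$ contains an independent set $S$
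such that each vertex $v\in W\setminus S$ is joined to $S$ by an edge charged to
$v$. We use induction on $\abs{W}$. If $S=W\cap X$ does not have this property,
then there is a vertex $u\in W\setminus X$ to which none of its edges to $W\cap X$
is charged. Consequently, for every neighbor $v$ of $u$ in $W$, the edge $uv$ is
charged to $v$. We apply the induction hypothesis to the set obtained from $W$ by
deleting $u$ and its neighbors, and add $u$ to the resulting independent set.

The lemma now follows by induction on $\abs{V(J)}$. Choose a color $c$ that occurs
in some list, let $W$ be the set of vertices whose lists contain $c$, and let $S$
be as above. Since $W$ is not empty, neither is $S$. Give the color $c$ to the
vertices of $S$, delete them, and remove $c$ from all lists. Each remaining vertex
that loses a color also loses an edge charged to it, so the induction hypothesis
applies to $J-S$.
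\end{proof}

\begin{theorem}\label{thm-ore}
Let $G$ be a triangle-free graph with maximum degree at most four. If no two
vertices of degree four are adjacent, then $G$ is $3$-colorable.
\end{theorem}
\begin{proof}
Otherwise, $G$ has a $4$-critical subgraph $K$. Let $H$ and $L$ be the sets of
vertices whose degree in $K$ is four and three, respectively. Then $V(K)=H\cup L$
and $H$ is independent. By Theorem~\ref{thm-msr},
\[
3\bigl(4\abs{H}+3\abs{L}\bigr)=6\abs{E(K)}\ge10\bigl(\abs{H}+\abs{L}\bigr)+4,
\]
that is, $2\abs{H}\ge\abs{L}+4$. For $X\subseteq H$, let $N(X)\subseteq L$ be the
set of neighbors in $K$ of the vertices of $X$. Since $H\neq\varnothing$ and
$\abs{N(H)}\le2\abs{H}$, we can choose an inclusion-wise minimal non-empty set
$X\subseteq H$ with $\abs{N(X)}\le2\abs{X}$. Set $Y=N(X)$.

Consider a non-empty set $Y'\subseteq Y$, and let $X'$ consist of the vertices of
$X$ with a neighbor in $Y'$. Note that $X'\neq\varnothing$. If
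$\abs{Y'}>2\abs{X'}$, then
\[
\abs{N(X\setminus X')}\le\abs{Y}-\abs{Y'}<2\abs{X\setminus X'}.
\]
In particular $X\setminus X'$ is not empty, and this contradicts the minimality of
$X$. Hence $\abs{Y'}\le2\abs{X'}$. By Hall's theorem, we can assign to each
$y\in Y$ a neighbor $g(y)\in X$ so that no vertex of $X$ is used more than twice.

Let $J=K[X\cup Y]$. For each $y\in Y$, charge the edge joining $y$ and $g(y)$ to
$g(y)$. Charge the other edges between $X$ and $Y$ to their ends in $Y$, and the
edges inside $Y$ to both ends. Since $K$ is $4$-critical, $K-V(J)$ has a
$3$-coloring. Give each vertex of $J$ the list of colors that do not appear on its
neighbors outside $J$. A vertex of $X$ has a list of size three, and at most two
edges are charged to it. A vertex $y\in Y$ has a list of size at least
$\deg_J(y)$, and exactly $\deg_J(y)-1$ edges are charged to it. By
Lemma~\ref{lemma-kernel}, the coloring extends to $K$, a contradiction.
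\end{proof}

\section{The proof}
By the theorem of Lov\'asz~\cite{Lov66}, a graph with maximum degree six can be
split into a part with maximum degree two and a part with maximum degree three.
The second part needs only three colors if the graph is triangle-free, but the
first one may contain odd cycles. We destroy all these cycles while creating only
pairwise non-adjacent vertices of degree four in the second part. The underlying
statement involves no assumption on the degrees.

\begin{theorem}\label{thm-maingen}
Every triangle-free graph $G$ has a set $A$ of vertices such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G[A]$ is a linear forest;
\item every vertex outside $A$ has at least two neighbors in $A$; and
\item the vertices outside $A$ with exactly two neighbors in $A$ form an
independent set.
\end{enumerate}
\end{theorem}

The function that we optimize to find $A$ is of the kind introduced by
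Lov\'asz~\cite{Lov66}. The idea of moving vertices between the parts of an optimal
partition, and of examining the first return to a component, goes back to
Catlin~\cite{Cat79}, Bollob\'as and Manvel~\cite{BoMa79} and
Kostochka~\cite{Kos82}; see also~\cite{Rab13}. What we add is a way of choosing the
moves so that every vertex that has entered $A$ can still be removed at no cost.
This rules out any return, however many components are modified, and it yields
property~(c).

For the rest of the proof of Theorem~\ref{thm-maingen}, fix a triangle-free graph
$G$. For $A\subseteq V(G)$, let
\[
f(A)=2\abs{A}-e(A).
\]
The set $A$ is \emph{optimal} if it maximizes $f$ over all subsets of $V(G)$. A
vertex $v$ of $G$ is \emph{tight for $A$} if $d_A(v)=2$.

\begin{lemma}\label{lemma-opt}
Let $A$ be an optimal set. Then $d_A(v)\le2$ for every $v\in A$, and $d_A(v)\ge2$
for every $v\notin A$. Moreover, adding to $A$ or removing from $A$ a vertex that is
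tight for $A$ results in an optimal set.
\end{lemma}
\begin{proof}
Removing a vertex $v\in A$ changes $f$ by $d_A(v)-2$, and adding a vertex
$v\notin A$ changes $f$ by $2-d_A(v)$.
\end{proof}

The absence of triangles allows us to sharpen the second inequality.

\begin{lemma}\label{lemma-loose}
If $A$ is an optimal set and $z\notin A$, then at least two neighbors of $z$ in $A$
are not tight for $A$.
\end{lemma}
\begin{proof}
Let $T$ be the set of neighbors of $z$ in $A$ that are tight for $A$. As $G$ is
triangle-free, $T$ is independent. Hence $e(A\setminus T)=e(A)-2\abs{T}$, and thus
$f(A\setminus T)=f(A)$. So $A\setminus T$ is optimal, and by
Lemma~\ref{lemma-opt} it contains at least two neighbors of $z$.
\end{proof}

Let $A$ be an optimal set. By Lemma~\ref{lemma-opt}, the components of $G[A]$ are
paths and cycles. Each vertex of a cycle is tight for $A$, so we can remove one
vertex from each cycle in turn without losing optimality. It follows that some
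optimal set induces a linear forest. We say that a set is \emph{extremal} if it is
optimal, it induces a linear forest, and it has the largest size among all sets with
these two properties.

\begin{lemma}\label{lemma-close}
Let $A$ be an extremal set and let $y\notin A$ be tight for $A$. Then the two
neighbors of $y$ in $A$ are the ends of a component $P$ of $G[A]$, and $P$ has at
least three vertices. Furthermore, $(A\cup\{y\})\setminus\{z\}$ is extremal for
every $z\in V(P)$.
\end{lemma}
\begin{proof}
The set $A'=A\cup\{y\}$ is optimal by Lemma~\ref{lemma-opt}, and it is larger than
$A$. Therefore $G[A']$ is not a linear forest. As $G[A']$ has maximum degree at most
two, one of its components is a cycle $C$. Every cycle of $G[A']$ passes through
$y$, so $C$ is the only one. The path $P=C-y$ is a component of $G[A]$ whose ends are
the neighbors of $y$, and it has at least three vertices because $C$ is not a
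triangle.

Every vertex $z$ of $P$ is tight for $A'$. Hence $A'\setminus\{z\}$ is optimal. It
induces a linear forest and has the same size as $A$, so it is extremal.
\end{proof}

We now fix an extremal set $A_0$, and consider exchanges as in
Lemma~\ref{lemma-close} performed on several of its components. A \emph{rotation of
order $k$}, where $k\ge0$, is a sequence of triples
$(Q_1,y_1,z_1),\ldots,(Q_k,y_k,z_k)$ such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $Q_1,\ldots,Q_k$ are distinct components of $G[A_0]$, and $z_i$ is an inner
vertex of the path $Q_i$ for each $i$;
\item $y_1,\ldots,y_k$ are distinct vertices outside $A_0$, and $y_i$ is adjacent to
both ends of $Q_i$ for each $i$; and
\item the set $A=(A_0\setminus\{z_1,\ldots,z_k\})\cup\{y_1,\ldots,y_k\}$ is extremal.
\end{enumerate}
We call $A$ the \emph{outcome} of the rotation. Note that $y_i$ may be adjacent to
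$z_j$ for $j\neq i$, so it need not be tight for $A_0$. The requirement that $z_i$ be
an \emph{inner} vertex is essential for the next lemma.

\begin{lemma}\label{lemma-rot}
Let $A$ be the outcome of a rotation $(Q_1,y_1,z_1),\ldots,(Q_k,y_k,z_k)$. Then
$y_1,\ldots,y_k$ are tight for $A$. The components of $G[A]$ are the components of
$G[A_0]$ other than $Q_1,\ldots,Q_k$, together with paths $P_1,\ldots,P_k$, where
\[
V(P_i)=(V(Q_i)\setminus\{z_i\})\cup\{y_i\}
\]
and the ends of $P_i$ are the two neighbors of $z_i$ in $Q_i$.
\end{lemma}
\begin{proof}
By (R1), both ends of $Q_i$ belong to $A$. They are adjacent to $y_i$, and by
Lemma~\ref{lemma-opt} they are the only neighbors of $y_i$ in $A$. Thus $y_i$ is
tight for $A$, and it joins the two components of $Q_i-z_i$ into a path $P_i$ as
described. Every edge of $G[A]$ that is incident with none of $y_1,\ldots,y_k$ is an
edge of $G[A_0]$, and the statement follows.
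\end{proof}

The following lemma is the heart of the argument. It shows that once a component has
been rotated, the only vertex that can close it into a cycle again is the one that
was removed from it.

\begin{lemma}\label{lemma-noreturn}
Let $A$ be the outcome of a rotation $(Q_1,y_1,z_1),\ldots,(Q_k,y_k,z_k)$, and let
$P_1,\ldots,P_k$ be as in Lemma~\ref{lemma-rot}. If a vertex $y\notin A$ is tight for
$A$ and adjacent to both ends of $P_i$, then $y=z_i$.
\end{lemma}
\begin{proof}
Suppose that $y\neq z_i$. The set $A'=A\cup\{y\}$ is optimal by
Lemma~\ref{lemma-opt}, and it does not contain $z_i$. Let $q$ and $q'$ be the ends of
$P_i$. We examine the neighbors of $z_i$ in $A'$.

The vertex $y$ is not one of them, since otherwise $y$, $z_i$ and $q$ would form a
triangle. As $Q_i$ is a component of $G[A_0]$, the only neighbors of $z_i$ in $A_0$
are $q$ and $q'$. Hence all neighbors of $z_i$ in $A'$ belong to
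$\{q,q',y_1,\ldots,y_k\}$.

Each of $q$ and $q'$ has exactly one neighbor in $A$ and is adjacent to $y$, so both
are tight for $A'$. Each $y_j$ has two neighbors in $A$ by Lemma~\ref{lemma-rot}, and
at most two neighbors in $A'$ by Lemma~\ref{lemma-opt}, so it is tight for $A'$ as
well. Thus every neighbor of $z_i$ in $A'$ is tight for $A'$, which contradicts
Lemma~\ref{lemma-loose}.
\end{proof}

Both theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm-maingen}]
The empty sequence is a rotation, and the order of a rotation is at most the number
of components of $G[A_0]$. Choose a rotation $(Q_1,y_1,z_1),\ldots,(Q_k,y_k,z_k)$ of
maximum order, and let $A$ be its outcome. Since $A$ is extremal, it satisfies~(a),
and it satisfies~(b) by Lemma~\ref{lemma-opt}.

Let $y\notin A$ be tight for $A$. By Lemma~\ref{lemma-close}, the vertex $y$ is
adjacent to both ends of a component $P$ of $G[A]$ with at least three vertices.
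Suppose that $P$ is not one of the paths $P_1,\ldots,P_k$ of Lemma~\ref{lemma-rot}.
Then $P$ is a component of $G[A_0]$ distinct from $Q_1,\ldots,Q_k$. None of
$z_1,\ldots,z_k$ has a neighbor in $P$, and thus $y\notin A_0$. Also,
$y\notin\{y_1,\ldots,y_k\}$ because $y\notin A$. Let $z$ be an inner vertex of $P$.
By Lemma~\ref{lemma-close}, the set $(A\cup\{y\})\setminus\{z\}$ is extremal. So
appending the triple $(P,y,z)$ gives a rotation of order $k+1$, contrary to the
choice of $k$.

Hence $P=P_i$ for some $i$, and Lemma~\ref{lemma-noreturn} gives $y=z_i$. We have
shown that every vertex outside $A$ with exactly two neighbors in $A$ belongs to
$\{z_1,\ldots,z_k\}$. These vertices lie in distinct components of the induced
subgraph $G[A_0]$, so they are pairwise non-adjacent. This proves~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G$ be a triangle-free graph with maximum degree at most six, and let $A$ be
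given by Theorem~\ref{thm-maingen}. By~(b), the graph $G-A$ has maximum degree at most
four, and each of its vertices of degree four has exactly two neighbors in $A$.
By~(c), no two such vertices are adjacent. Theorem~\ref{thm-ore} therefore provides a
coloring of $G-A$ with three colors. By~(a), two further colors suffice for $G[A]$.
\end{proof}

\section{Conclusion}
Theorem~\ref{thm-maingen} cannot be strengthened in the two most obvious ways. If $G$
is a cycle, then some vertex has to stay outside $A$ and it has at most two neighbors
in $A$, so the exceptional vertices in~(c) are unavoidable. The graph $K_4$ shows that
the assumption on triangles cannot simply be dropped. The theorem also has content for
smaller degrees. For example, if $G$ is subcubic, then~(b) and~(c) force
$V(G)\setminus A$ to be independent, so every subcubic triangle-free graph splits into
an independent set and an induced linear forest.

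We do not know whether the bound of Theorem~\ref{thm-main} is attained.
By~\cite{Tas04}, the largest chromatic number of a triangle-free graph with maximum
degree six is either $4$ or $5$. Our method also falls short for degree five. In that
case $G-A$ is subcubic and its vertices of degree three are independent, but it may
still contain odd cycles.

\begin{problem}
Is every triangle-free graph with maximum degree five $4$-colorable?
\end{problem}

For larger degrees, one would like to apply Theorem~\ref{thm-maingen} repeatedly. The
difficulty is that the exceptional vertices produced in different rounds can be
adjacent. Overcoming it would improve Kostochka's bound whenever $\Delta$ is a multiple
of three.

\begin{problem}
Does every triangle-free graph satisfy $\chi\le\lceil2\Delta/3\rceil+1$?
\end{problem}

Finally, the fractional question that follows the theorem of Dvo\v{r}\'ak, Sereni and
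Volec~\cite{DSV14} is not addressed by our argument. Jones~\cite{Jon84} proved that the
smallest independence ratio of a triangle-free graph with maximum degree four is
$4/13$, while the upper bound on the fractional chromatic number recorded
in~\cite{PiSe21} is $7/2$.

\begin{problem}
Is every triangle-free graph with maximum degree four fractionally $13/4$-colorable?
\end{problem}

\end{document}
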